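\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{A polynomial upper bound for the signal detection problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the signal detection problem with $n$ readers can be solved on a blackboard with $O(n^{20}\log^3 n)$ possible values.
This disproves the conjecture of Ellen, Gelashvili, Woelfel, and Zhu ({\it Theory Comput.~Syst.~65}, 2021) that $2^n$ values are needed.
Together with their quadratic lower bound, it shows that the optimal number of shared bits is $\Theta(\log n)$.
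The proof constructs a scheme for recycling tags in which the signaller need not learn exactly who has seen them.
\end{abstract}

\maketitle

\section{Introduction and main results} \label{intro}
The signal detection problem was posed by Ellen, Gelashvili, Woelfel, and Zhu \cite{EGWZ}.
There are $n$ \textit{readers} and one \textit{signaller}.
These are deterministic processes with private memory, and they communicate only through a blackboard that holds one of $m$ values, starting from a prescribed one.
An adversary schedules the processes one at a time, in any order and for any length of time.
In a single step, the scheduled process reads the blackboard and may replace its value.
At each of its steps after the first, a reader must also output \texttt{true} if the signaller has taken a step since that reader's previous step, and \texttt{false} otherwise.
Let $m(n)$ be the least $m$ for which this is possible.

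A simple solution keeps one bit for each reader.
The signaller sets every bit, and a reader reports and clears its own.
Hence $m(n)\le 2^n$.
Any set of readers might be the ones that have missed the latest signal, so it is natural to suspect that the blackboard must be able to record an arbitrary set.
Ellen \textit{et al.}~accordingly conjectured that $2^n$ values are necessary, and they proved this for two restricted classes of algorithms.
For general algorithms they showed that
\begin{equation} \label{lower}
m(n)=\Omega(n^2).
\end{equation}
To our knowledge, the gap between quadratic and exponential has remained open.
We show in Theorem \ref{sd_thm} that $m(n)$ is in fact polynomial.

Our algorithm has a special form.
Suppose that one component of the blackboard, the \textit{tag}, is written only by the signaller.
We call an algorithm a \textit{tagging scheme} if, in every execution, each step of the signaller leaves a tag that no reader saw at its own most recent step.
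A tag therefore cannot be reused until all the readers who saw it have come back, and some of them may never do so.

\begin{thm} \label{tag_thm}
For every $n\ge 2$, there is a tagging scheme for $n$ readers that uses $O(n^6\log n)$ tags and a blackboard with $O(n^{20}\log^3 n)$ values.
\end{thm}

Section \ref{background} reviews earlier work, and the scheme is constructed in Section \ref{proofs}.
In a tagging scheme, a reader can detect signals by comparing the current tag with the last one it saw.
This gives our main result, which is deduced in Section \ref{proof_2}.

\begin{thm} \label{sd_thm}
We have $m(n)=O(n^{20}\log^3 n)$.
Consequently, $\Theta(\log n)$ shared bits are necessary and sufficient for signal detection with $n$ readers.
\end{thm}

\begin{remark} \label{resources}
The problem places no limit on private resources, but the scheme does not exploit this.
Each process uses memory polynomial in $n$, however long the execution, and each step takes polynomial time.
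\end{remark}

\begin{remark}
We have not tried to optimize the exponent in Theorem \ref{sd_thm}, and we do not know whether \eqref{lower} gives the true order of $m(n)$.
\end{remark}

\section{Background} \label{background}
Here we recall the known special cases of the problem, its motivation, and some neighboring work.

\subsection{Restricted algorithms}
The lower bound $2^n$ is proved in \cite{EGWZ} when the processes are oblivious, and also when the signaller must write a fixed sequence of values.
Our scheme meets neither restriction.
Its readers accumulate information over many steps, and its signaller responds to what they write.
In the other direction, Ellen \textit{et al.}~show that exactly $n+1$ values are needed if each reader takes at most two steps.
Theorem \ref{sd_thm} shows that the number of bits has the same order when the number of steps is unlimited.

\subsection{Applications}
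Signal detection is an abstraction of the \textit{ABA problem}: a process that reads the same value twice from a shared object cannot tell whether the object was modified in between.
The customary remedy is to attach a tag to every write.
Tags can be kept bounded by having each process announce the tag it is using, so that writers can avoid it; see Moir \cite{Moir} and Aghazadeh and Woelfel \cite{AW}.
We also avoid tags that may be in use, but we cannot afford a separate place for each reader's announcement.

Storing a data value next to our blackboard gives a register with one writer and $n$ readers in which each reader detects whether there has been a write since its previous read.
It occupies a single read-modify-write word with $O(\log n)$ extra bits, and each operation accesses that word once.

\subsection{Related problems}
Our scheme ranks the readers by seniority, which is the purpose of the bounded time-stamps of Israeli and Li \cite{IL}.
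When two labels must be compared by a fixed rule, they showed that exponentially many labels are required.
We escape this bound because each comparison uses a list in the reader's private memory.
The principle of recycling a label once no process can be using it is also central to the time-stamp system of Dwork and Waarts \cite{DW}.

The readers build their lists by ruling out candidates, in the spirit of zero-error list decoding \cite{Elias}, and the candidates to be ruled out are specified by pairwise independent hashing \cite{CW}.
The construction relies on one signaller receiving all the reports from the readers.
We do not know whether $O(\log n)$ bits suffice when each of $n$ processes may both signal and read.

\section{Proofs of Theorems \ref{tag_thm} and \ref{sd_thm}} \label{proofs}
The idea is as follows.
Suppose that the signaller always learns the most senior reader to have appeared since the last signal, and that a reader who appears often enough loses its seniority.
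An absent reader then soon outranks all the active ones, and from that point on the signaller can be sure of its absence.
So only a few tags need to be set aside on its account.

A ranking of $n$ readers is too large for the blackboard, and we maintain an approximate one in private memory.
This requires two tools: one carries information from the readers to the signaller, and the other carries it back.

\subsection{Preliminaries} \label{preliminaries}
Fix $n\ge2$, and write $[n]=\{1,\dots,n\}$.
The symbol $\bot$ denotes an empty component of the blackboard.

\begin{defn}
The steps of the signaller divide an execution into \textit{epochs} $0,1,2,\dots$.
A step of a reader is a \textit{visit} if it is that reader's first step, or if the tag differs from the one it saw at its previous step.
\end{defn}

The tag is constant during an epoch, so each reader makes at most one visit per epoch.
Our readers will change neither the blackboard nor their own state except at visits.

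\begin{defn} \label{mail_defn}
The \textit{mailbox} is a component of the blackboard that is either empty or holds one \textit{letter}, which includes the name of its author.
It is empty at the start of each epoch.
At each visit, reader $j$ acts as follows.
\begin{itemize}
\item[(i)] If the mailbox is empty, then $j$ \textit{posts} a letter there.
\item[(ii)] If the mailbox holds a letter from reader $i$, then $j$ increments a private counter for $i$, which starts at $0$ and is kept modulo $n$.
If the counter is now $0$, then $j$ posts a letter, replacing that of $i$.
Otherwise $j$ leaves the mailbox alone.
\end{itemize}
A letter is \textit{delivered} if it is in the mailbox when its epoch ends.
\end{defn}

For example, let $n=3$, and suppose that the readers visit in the order $1,2,3$ in every epoch.
Reader $2$ replaces every third letter of reader $1$.
Reader $3$ does the same with the letters that it finds, counting the two authors separately.
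The first nine deliveries are shown below.

\begin{center}
\begin{tabular}{c|ccccccccc}
epoch & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 \\ \hline
author & 1 & 1 & 2 & 3 & 1 & 2 & 1 & 3 & 3
\end{tabular}
\end{center}

A reader is not told which of its letters are delivered.
Nevertheless, it can be sure of being heard regularly.

\begin{lemma} \label{mail_lemma}
The following hold in every execution.
\begin{itemize}
\item[(a)] Among any $n$ consecutive posts by one reader, made in epochs that have ended, at least one is delivered.
\item[(b)] If a sequence of consecutive visits by one reader contains $w$ posts, then its length is at most $nw+n^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $n$ consecutive letters of reader $i$ are all replaced.
There are only $n-1$ other readers, so some reader $j$ replaces two of them.
After the first of these replacements, up to and including the second, $j$ must find a letter of $i$ at least $n$ times.
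It finds each letter at most once, since it visits at most once per epoch.
But $i$ posts at most $n-1$ letters in this period.
This contradiction proves (a).

For (b), let $j$ be the reader in question, and let $w_i$ be the number of the given visits at which it replaces a letter of $i$.
Every $n$th encounter with a letter of $i$ is a replacement, so there are at most $(n-1)(w_i+1)$ other encounters with such letters.
Summing over $i\ne j$, at most $(n-1)(w+n-1)$ of the visits have no post.
The total is therefore at most $nw+(n-1)^2$.
\end{proof}

We now fix the parameters.
Let $p$ be the power of $2$ with $8n\le p<16n$, and let $k$ be the least positive integer with $2^k\ge 2^{12}n^6k$.
Set
\begin{equation} \label{parameters}
q=2^k,\qquad \theta=16np,\qquad s=2pk,\qquad L=n^2(s+2).
\end{equation}
The minimality of $k$ gives $k=O(\log n)$ and $q=O(n^6\log n)$.
The tags will be the elements of the field $\F$ of order $q$.
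Let $V$ be a vector space of size $p$ over $\F_2$, and fix a surjective $\F_2$-linear map $\pi:\F\to V$.
For $u\in\F$ and $b\in V$, define
\[
Z(u,b)=\{z\in\F:\pi(uz)=b\}.
\]
The next lemma lets the signaller make a little progress with every reader at once, without knowing who will come.

\begin{lemma} \label{sieve_lemma}
Let $A,B\subseteq\F$ satisfy $|A|\le 2n$ and $|B|\le q/4$.
Let $\mathcal C$ be a family of at most $n$ subsets of $\F$, each of size at least $\theta$.
Then there is $(u,b)\in\F\times V$ such that
\begin{equation} \label{choice}
u\notin B,\qquad Z(u,b)\cap A=\varnothing,\qquad |Z(u,b)\cap C|\ge\frac{|C|}{2p}\quad\text{for all }C\in\mathcal C.
\end{equation}
\end{lemma}

\begin{proof}
Choose $(u,b)$ uniformly at random, and write $Z=Z(u,b)$.
Each $z\in\F$ lies in $Z$ with probability $1/p$.
If $z\ne z'$, then $u(z-z')$ is uniform on $\F$, and so
\[
\P(z,z'\in Z)=\frac1p\,\P\big(\pi(u(z-z'))=0\big)=\frac1{p^2}.
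\]
Thus $|Z\cap C|$ has mean $|C|/p$ and variance at most $|C|/p$.
For $C\in\mathcal C$, Chebyshev's inequality gives
\[
\P\Big(|Z\cap C|<\frac{|C|}{2p}\Big)\le\frac{4p}{|C|}\le\frac1{4n}.
\]
Moreover, $\P(u\in B)\le1/4$ and $\P(Z\cap A\ne\varnothing)\le 2n/p\le1/4$.
Hence \eqref{choice} fails with probability at most $3/4$.
\end{proof}

\subsection{The tagging scheme} \label{scheme}
The blackboard holds a quadruple $(u,b,x,y)$.
The tag $u\in\F$ and the element $b\in V$ are written only by the signaller.
The component $x$ belongs to $\F\cup\{\bot\}$, and $y$ is the mailbox.
A letter from reader $j$ is either an \textit{announcement} $(j,z)$ with $z\in\F$, or a \textit{receipt} $(j,*)$.
The number of blackboard values is therefore
\begin{equation} \label{size}
q\cdot p\cdot(q+1)\cdot\big(n(q+1)+1\big)=O(n^2q^3)=O(n^{20}\log^3n).
\end{equation}

\subsubsection*{The readers}
Each reader divides its visits into \textit{cycles} $1,2,\dots$.
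During cycle $c$, reader $j$ prepares a \textit{ticket} $E_{j,c}$ and \textit{uses} the previous ticket $E_{j,c-1}$.
A ticket $E$ has a \textit{mark} $\mu(E)\in\F$ and a \textit{list} $D(E)\subseteq\F$ of marks to which its user gives way.
The initial tickets $E_{j,0}$ have mark $0$ and list $\{0\}$.
Tickets with different indices are regarded as distinct even if their marks agree.
A visit of $j$ in cycle $c$ consists of the following actions.
\begin{itemize}
\item[(R1)] If this is the first visit of the cycle, set $\mu(E_{j,c})=u$ and $D(E_{j,c})=\F$.
We say that $E_{j,c}$ is \textit{born} in the current epoch.
\item[(R2)] If $x\notin D(E_{j,c-1})$, and in particular if $x=\bot$, replace $x$ by $\mu(E_{j,c-1})$.
\item[(R3)] Use the mailbox according to Definition \ref{mail_defn}.
The first $n$ letters posted in the cycle are announcements $(j,\mu(E_{j,c}))$, and the next $ns$ are receipts.
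On posting a receipt, remove $Z(u,b)$ from $D(E_{j,c})$.
The cycle ends when the last receipt is posted.
\end{itemize}
A cycle has at most $n(s+1)$ posts.
By Lemma \ref{mail_lemma}(b), it follows that
\begin{equation} \label{usage}
\text{each ticket is used in at most $L$ visits.}
\end{equation}

\subsubsection*{The signaller}
The signaller \textit{registers} tickets as it hears of them, and we write $r(E)$ for the epoch at whose end $E$ is registered.
A ticket is \textit{live} while it is one of the last two registered tickets of its reader.
For each live ticket $E$, the signaller stores the mark $\mu(E)$, a set $C(E)\subseteq\F$ that will contain the list $D(E)$, and a set $T(E)\subseteq\F$ of reserved tags.
The ticket is \textit{ripe} once $|C(E)|<\theta$.
By convention, the initial tickets are born and registered in epoch $-1$, with $C(E)=\{0\}$ and $T(E)=\varnothing$.

These data change only at the signaller's steps, so it makes sense to call a ticket live or ripe in a given epoch.
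The epochs in which $E$ is live form an interval starting at $r(E)+1$.

\begin{defn} \label{suspect_defn}
Let $x_e$ be the value of $x$ at the end of epoch $e$.
A ticket $E$ is \textit{suspected} in epoch $e$ if it is live and ripe in that epoch, and there are tickets $F$ and $G$, both live in that epoch, such that
\begin{equation} \label{suspect}
\mu(F)\in C(E),\qquad r(G)\le r(F),\qquad \mu(G)=x_e.
\end{equation}
The three tickets need not be distinct.
\end{defn}

The step that ends epoch $e$, at which the signaller finds $(u,b,x,y)$, consists of the following actions.
\begin{itemize}
\item[(S1)] Add $u$ to $T(E)$ for every ticket $E$ suspected in epoch $e$.
\item[(S2)] If $y$ is an announcement $(j,z)$, and either it is the first letter delivered from $j$ or the previous one was a receipt, register the next ticket $E$ of $j$, with mark $z$, $C(E)=\F$, and $T(E)=\varnothing$.
If $y$ is a receipt from $j$, and the last registered ticket $E$ of $j$ is not ripe, remove $Z(u,b)$ from $C(E)$.
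\item[(S3)] With the updated data, let $A$ be the set of marks of live tickets, let $\mathcal C$ consist of the sets $C(E)$ for the live tickets that are not ripe, and let
\begin{equation} \label{forbidden}
B=A\ \cup\bigcup_{E\text{ live and ripe}}C(E)\ \cup\bigcup_{E\text{ live}}T(E).
\end{equation}
Write $(u',b',\bot,\bot)$, where $(u',b')$ is the first pair, in some fixed order, that satisfies \eqref{choice}.
\end{itemize}
The initial value of the blackboard is also given by (S3), with $A=B=\{0\}$ and $\mathcal C=\varnothing$.

Note that (S2) interprets the letters correctly.
A reader posts alternating blocks of $n$ announcements and $ns$ receipts, and by Lemma \ref{mail_lemma}(a), a letter from each block is delivered before the next block starts.
Therefore $E_{j,c}$ is registered on the first delivered announcement of cycle $c$.
Every receipt of that cycle is posted in a later epoch, in which $E_{j,c}$ is still the last registered ticket of $j$.

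The signaller needs only the relative order of the numbers $r(E)$ for live tickets, and it can carry out (S3) by trying all $qp$ pairs.
A reader needs only its last tag, two tickets, and its counters.
This justifies Remark \ref{resources}.

\subsection{Proof of Theorem \ref{tag_thm}}
We must show that the choice in (S3) is always possible, and that $B$ contains the last tag seen by each reader.
We proceed by induction on the number of signaller steps.
Thus the three lemmas below concern an execution in which all the choices so far have been possible.

\begin{lemma} \label{ticket_lemma}
Suppose that a ticket $E$ is used in epoch $e$.
\begin{itemize}
\item[(a)] The ticket $E$ is live and ripe in epoch $e$, and $D(E)\subseteq C(E)$.
\item[(b)] If $F$ is live in epoch $e$ and $r(F)\le r(E)$, then $\mu(F)\in D(E)$.
In particular, $\mu(E)\in D(E)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $E=E_{j,c}$.
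Reader $j$ is in cycle $c+1$, so $E$ has been registered and $E_{j,c+2}$ has not.
Hence $E$ is live.
If $c=0$, the other claims hold because $C(E)=D(E)=\{0\}$ and every ticket registered in epoch $-1$ has mark $0$.
So assume $c\ge1$.

All the receipts of cycle $c$ were posted before epoch $e$, and by Lemma \ref{mail_lemma}(a), at least $s$ of them were delivered.
As long as $E$ was not ripe, each of these deliveries removed at least a fraction $1/(2p)$ of $C(E)$, by \eqref{choice}.
Since
\[
q\Big(1-\frac1{2p}\Big)^s\le 2^k\exp(-k)<\theta,
\]
the ticket is ripe in epoch $e$.
Every set that the signaller removed from $C(E)$ was also removed from $D(E)$ when the corresponding receipt was posted.
This proves (a).

The sets removed from $D(E)$ are the sets $Z(u,b)$ of certain epochs strictly between $r(E)$ and $e$.
A ticket $F$ as in (b) is live in all of those epochs.
Its mark therefore belonged to $A$ when each of these sets was chosen, and by \eqref{choice} it was never removed.
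\end{proof}

The next lemma shows that no visit escapes suspicion.

\begin{lemma} \label{safe_lemma}
If a ticket $E$ is used in an epoch $e$ that has ended, then $E$ is suspected in epoch $e$.
\end{lemma}

\begin{proof}
By Lemma \ref{ticket_lemma}(a), every ticket used in epoch $e$ is live and ripe.
Just after the visit that uses $E$, we have $x\in D(E)$, by (R2) and the fact that $\mu(E)\in D(E)$.
This value was written during epoch $e$ by the user of some ticket $F$, possibly $E$ itself.
Thus $\mu(F)\in D(E)\subseteq C(E)$.

Suppose that later in the epoch, a mark written by the user of a ticket $H$ is replaced by the user of a ticket $H'$.
Then $\mu(H)\notin D(H')$, and Lemma \ref{ticket_lemma}(b) forces $r(H')<r(H)$.
Consequently, the ticket $G$ used for the last write to $x$ in the epoch satisfies $r(G)\le r(F)$.
Since $\mu(G)=x_e$, we have \eqref{suspect}.
\end{proof}

The main point is that suspicion is nevertheless rare, no matter how long a ticket stays live.

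\begin{lemma} \label{key_lemma}
Each ticket is suspected in at most $9n^2L$ epochs.
\end{lemma}

\begin{proof}
For $t\ge-1$, let $\mathcal S(t)$ be the set of tickets that are born in an epoch at most $t$ and are live in some epoch greater than $t$.
We first claim that
\begin{equation} \label{few}
|\mathcal S(t)|\le 3n.
\end{equation}
Indeed, let $E_{j,c}$ be the last ticket of $j$ with $r(E_{j,c})\le t$.
Tickets of $j$ with index at most $c-2$ are not live after epoch $t$.
Moreover, $E_{j,c+2}$ is not born by epoch $t$, since otherwise cycle $c+1$ would have ended in an earlier epoch and $E_{j,c+1}$ would already be registered.
Only the indices $c-1$, $c$, and $c+1$ remain, which proves \eqref{few}.

Now fix a ticket $E$ that is suspected at least once, and let $t+1$ be the first epoch in which it is live and ripe.
The set $C(E)$ does not change from then on.
Suppose that $E$ is suspected in epoch $e$, and take $F$ and $G$ as in \eqref{suspect}.

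By \eqref{forbidden}, none of the epochs $t+1,\dots,e$ has its tag in $C(E)$.
The ticket $F$ was born before epoch $e$, and unless it is an initial ticket, its mark is the tag of the epoch of its birth.
Since $\mu(F)\in C(E)$, it was born in an epoch at most $t$.
It is also live in epoch $e>t$, and so
\[
F\in\mathcal S(t).
\]

Next, let $G'$ be the ticket actually used for the last write to $x$ in epoch $e$.
Such a write exists because $x_e=\mu(G)\ne\bot$, and we have $\mu(G')=\mu(G)$.
As $r(G)\le r(F)$, the ticket $G$ is live throughout the epochs $r(F)+1,\dots,e$.
By \eqref{forbidden}, its mark is not the tag of any of them.
Hence $G'$ was born in an epoch at most $r(F)$.
It is live in epoch $e>r(F)$ by Lemma \ref{ticket_lemma}(a), and so
\[
G'\in\mathcal S(r(F)).
\]

In summary, every epoch in which $E$ is suspected contains a visit that uses a ticket from
\[
\bigcup_{F\in\mathcal S(t)}\mathcal S(r(F)).
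\]
This set has at most $9n^2$ members by \eqref{few}, and each of them is used at most $L$ times by \eqref{usage}.
\end{proof}

We can now complete the induction.
Consider the next step of the signaller, just after (S1) and (S2).
There are at most $2n$ live tickets, so $|A|\le2n$.
If a reader has two live tickets, then the earlier one has been used, and it is ripe by Lemma \ref{ticket_lemma}(a).
Hence $\mathcal C$ has at most $n$ members, and each has size at least $\theta$ by definition.
Lemma \ref{key_lemma} gives $|T(E)|\le9n^2L$ for every live ticket $E$.
From \eqref{parameters} we have $1+\theta\le256n^2\le32n^5$ and $L\le33n^3k$.
Therefore
\[
|B|\le2n\big(1+\theta+9n^2L\big)\le 658\,n^6k\le\frac q4.
\]
By Lemma \ref{sieve_lemma}, the choice in (S3) is possible.

Finally, let $j$ be any reader that has taken a step.
The last tag it saw is the tag of its latest visit.
Say that this visit took place in epoch $e$ and belonged to cycle $c$, so that it used $E=E_{j,c-1}$.
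By Lemma \ref{safe_lemma} and (S1), the tag of epoch $e$ was added to $T(E)$.
The ticket $E_{j,c+1}$ has not been born, so $E$ is still live and $T(E)\subseteq B$.
The new tag thus differs from the last tag seen by $j$.
We conclude that the algorithm is a tagging scheme.
It has $q=O(n^6\log n)$ tags, and the size of its blackboard is given by \eqref{size}.
\qed

\subsection{Proof of Theorem \ref{sd_thm}} \label{proof_2}
Run the scheme of Theorem \ref{tag_thm}, and let each reader output \texttt{true} exactly when the tag differs from the one it saw at its previous step.
If the signaller has not taken a step in between, then the tag is unchanged.
If it has, then the current tag was chosen at its latest step, and differs from the reader's previous tag by the definition of a tagging scheme.
So every output is correct, and $m(n)=O(n^{20}\log^3n)$.
Combining this with \eqref{lower} gives $\log m(n)=\Theta(\log n)$.
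\qed

\begin{thebibliography}{9}

\bibitem{AW}
{\sc Aghazadeh, Z., and Woelfel, P.}
On the time and space complexity of ABA prevention and detection.
In {\em Proc.~34th ACM Symposium on Principles of Distributed Computing} (2015), 193--202.

\bibitem{CW}
{\sc Carter, J.~L., and Wegman, M.~N.}
Universal classes of hash functions.
{\em J.~Comput.~System Sci.~18} (1979), 143--154.

\bibitem{DW}
{\sc Dwork, C., and Waarts, O.}
Simple and efficient bounded concurrent timestamping and the traceable use abstraction.
{\em J.~ACM 46} (1999), 633--666.

\bibitem{Elias}
{\sc Elias, P.}
Zero error capacity under list decoding.
{\em IEEE Trans.~Inform.~Theory 34} (1988), 1070--1074.

\bibitem{EGWZ}
{\sc Ellen, F., Gelashvili, R., Woelfel, P., and Zhu, L.}
Space lower bounds for the signal detection problem.
{\em Theory Comput.~Syst.~65} (2021), 687--705.
Preliminary version in {\em Proc.~STACS} (2019).

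\bibitem{IL}
{\sc Israeli, A., and Li, M.}
Bounded time-stamps.
{\em Distrib.~Comput.~6} (1993), 205--209.

\bibitem{Moir}
{\sc Moir, M.}
Practical implementations of non-blocking synchronization primitives.
In {\em Proc.~16th ACM Symposium on Principles of Distributed Computing} (1997), 219--228.

\end{thebibliography}

\end{document}
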